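\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\oc}{\omega_C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Multiple Zeros of the Theta Function along the KP Flow]
{The Multiple Zeros of the Theta Function along the KP Flow: a Brill--Noether Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formula of Segal and Wilson gives the order of vanishing of the Riemann theta function in the KP direction at one point. We determine which orders can occur together on an entire KP orbit. For a very general pointed curve of genus $g$, and for every orbit, the sum of (order $-\,1$) over the infinitely many zeros is at most $g-1$. For almost every pointed curve, each collection of vanishing types within this bound occurs, in a family of the expected dimension. Analogous statements hold for several flows and for the KdV hierarchy. On an arbitrary curve the number of multiple zeros is bounded for all but countably many marked points. The proofs rest on a transversality theorem for linear flows on abelian varieties, which we derive from an Ax--Schanuel property and an eigenvalue argument.
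\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A formula of Segal and Wilson \cite{SW} describes how the theta function of a Jacobian vanishes in the direction of the first KP flow. Let $C$ be a compact Riemann surface of genus $g\geq2$ with a marked point $p$. Let $\vartheta$ be its theta function, with divisor $\Theta\subset\Pic^{g-1}(C)$, and let $X_p\subset H^0(\oc)^*$ be the tangent line of the Abel curve at $p$. The numbers $h^0(\L(jp))$, $j\in\Z$, attach a partition $\lambda(\L)$ to each $\L\in\Pic^{g-1}(C)$, and the order of vanishing of $\vartheta$ at $\L$ in the direction $X_p$ is
\begin{equation}\label{SWformula}
  \ord_\L(\vartheta,X_p)=|\lambda(\L)|.
\end{equation}
An analytic treatment is due to Fay \cite{Fay}. Birkenhake and Vanhaecke \cite{BV} interpret this number as an inflectionary weight of a linear system on $C$.

The finite-gap solutions of soliton equations involve $\vartheta$ on a whole orbit $\L_w=\L\otimes\exp w$, $w\in X_p$. There it is an entire function with infinitely many zeros. These are the poles of the solution, and the multiple zeros are the places where poles collide. Formula \eqref{SWformula} describes each collision, but it does not say how many there can be, or which types can coexist. In this paper we answer both questions. For a very general pointed curve and for \emph{every} $\L$ we prove that
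\begin{equation}\label{main}
  \sum_{w\in X_p}\bigl(\ord_{\L_w}(\vartheta,X_p)-1\bigr)_+\leq g-1,
\end{equation}
where $t_+=\max(t,0)$. Conversely, for almost every pointed curve, any non-empty partitions $\lambda_1,\dots,\lambda_k$ with $\sum(|\lambda_i|-1)\leq g-1$ occur together on some orbit. Theorem \ref{thmKP} gives these results for the first $n$ flows, for every $n<g$. For KdV the corresponding statement is that a very general finite-gap potential of genus $g$ has poles $m_i(m_i+1)/(x-x_i)^2$ with $\sum(m_i-1)\leq g-1$, and that this holds on its whole complex isospectral torus (Theorem \ref{thmKdV}). Finally, on an \emph{arbitrary} curve $C$ the number of multiple zeros on an orbit is bounded by a constant, for all but countably many $p$ (Theorem \ref{thmAll}).

If only one term is kept in \eqref{main}, one recovers the pointed Brill--Noether inequality $|\lambda(\L)|\leq g$ of Eisenbud and Harris \cite{EH}. The full inequality is of a different nature, because the orbit is transcendental and in general dense in the Jacobian. For Zariski dense orbits, a theorem of Yamanoi \cite{Yam} shows that the multiple zeros are negligible among all zeros in the sense of Nevanlinna theory, but it does not give their finiteness. Finiteness is the analogue, for abelian varieties, of Shapiro's conjecture on the common zeros of exponential polynomials, which is known to follow from Schanuel's conjecture \cite{DMT}. The idea that the theorem of Ax can replace Schanuel's conjecture when the exponents are generic, and its combination with the Mordell--Lang theorem, go back to Zilber \cite{Zil} and to Bays, Kirby and Wilkie \cite{BKW}. We do not know of an earlier sharp bound, or of an earlier transversality statement, in this setting.

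Our method is as follows. Several special points on one orbit, if present for a very general curve, move holomorphically with the curve. We take the Zariski closure of this motion. An Ax--Schanuel property shows that on this closure the differences of the points can be displaced freely across the flow, subject only to their integral linear relations. For a suitable family of displacements, the conormal directions at the various points become eigenvectors, with distinct eigenvalues, of a single endomorphism of the $(g-1)$-dimensional space $H^0(\oc(-p))$. They are therefore independent, and \eqref{main} follows by counting dimensions. The argument applies to linear flows on other families of abelian varieties as well.

Some genericity is necessary. For the elliptic solitons of \cite{Kri} the line $X_p$ contains a period, so one multiple zero produces infinitely many. We do not prove that the number of multiple zeros is finite on every Zariski dense orbit, and our method does not decide whether a given pair $(C,p)$ is exceptional.

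Section 2 sets up the notation. Section 3 expresses the problem in terms of transversality and contains the eigenvalue argument. The transversality theorem and its converse are proved in Section 4, and Section 5 treats abelian varieties with arbitrary endomorphisms. We return to theta functions in Section 6.

\section{Preliminaries}

All varieties are complex. For $\L\in\Pic^{g-1}(C)$, let $j_0<j_1<\cdots$ be the integers $j$ with $h^0(\L((j+1)p))>h^0(\L(jp))$. The partition in \eqref{SWformula} is
$$
  \lambda(\L)=(-j_0,\ 1-j_1,\ 2-j_2,\ \dots).
$$
The sets $\Theta_\lambda=\{\L\mid\lambda(\L)=\lambda\}$ are locally closed, also in families of pointed curves, and only finitely many are non-empty. We use the pointed Brill--Noether theorem in the following form (\cite{EH}; see \cite{Pfl} for the language of partitions): \emph{for a general pointed curve, $\Theta_\lambda$ is empty if $|\lambda|>g$, and is non-empty of pure codimension $|\lambda|$ otherwise.}

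We identify $\Pic^{g-1}(C)$ with the Jacobian $J(C)$ by subtracting $(g-1)p$. The directions of the first $n$ KP flows span the annihilator $X_p^n\subset H^0(\oc)^*$ of $H^0(\oc(-np))$. Thus $X_p^1=X_p$, and $\dim X_p^n=n$ for $n\leq g$ if $p$ is not a Weierstrass point.

\smallskip

Let now $\A\to S$ be a polarized abelian scheme of relative dimension $g$ over a smooth irreducible variety. We write $A_s$ for its fibers, $V\to S$ for the bundle of their Lie algebras, and $\exp:V\to\A$ for the exponential map. All tangent spaces of $A_s$ are identified with $V_s$. We fix an algebraic subbundle
$$
  W\subset V\quad\text{of rank } n,\qquad 0<n<g,
$$
and write $W_s^\perp\subset V_s^*$ for the annihilator of $W_s$. When $\A=A\times S$ is constant, $V$ also denotes $\Lie A$.

A property holds for \emph{very general} $s$ if it holds outside a countable union of locally closed complex analytic submanifolds of positive codimension. It holds for \emph{almost every} $s$ if it holds outside a set of Lebesgue measure zero.

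We say that $\A$ has \emph{big monodromy} if the image of $\pi_1(S)$ is Zariski dense in the symplectic group of $H_1(A_s,\C)$. For a dominant morphism of smooth irreducible varieties, the image of the fundamental group has finite index. Hence big monodromy is preserved by dominant base change.

\begin{lem}\label{lemMon}
Suppose that $\A$ has big monodromy.
\begin{enumerate}
\item A locally constant period which lies in $W_s$ for all $s$ in a ball is zero.
\item For almost every $s$, the subgroup $\exp W_s$ is dense in $A_s$ for the usual topology.
\item For very general $s$, the cohomology class of every subvariety of $A_s$ is a multiple of a power of the polarization.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By analytic continuation, all monodromy translates of the period lie in $W_s$. If the period is non-zero they span $H_1(A_s,\Q)$, which contradicts $n<g$.

(2) If $\exp W_s$ is not dense, some non-zero class in $H^1(A_s,\Z)$, viewed as a real linear form on $V_s$, vanishes on $W_s$. For each class this is a real analytic condition on the universal cover of $S$. If it held everywhere, all monodromy translates of the class would vanish on $W_s$, which contradicts $n>0$.

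(3) The relative Hilbert scheme has countably many components. So for very general $s$ each subvariety of $A_s$ belongs to a family dominating $S$, and its class is invariant under the symplectic group. The invariants of this group in $\bigwedge H^1$ are spanned by the powers of the polarization.
\end{proof}

\section{Geometric description of simultaneous vanishing}

Let $Z_1,\dots,Z_k\subset\A$ be irreducible locally closed subvarieties, smooth over $S$, of codimensions $c_1,\dots,c_k$. Repetitions are allowed. A \emph{configuration} over $s$ consists of a point $z\in A_s$ and \emph{distinct} vectors $0=w_1,w_2,\dots,w_k\in W_s$ such that
$$
  z_i:=z+\exp w_i\in Z_{i,s}\qquad(i=1,\dots,k).
$$
Let $N_i\subset V_s^*$ be the conormal space of $Z_{i,s}$ at $z_i$. We call the configuration \emph{regular} if the subspaces $N_i\cap W_s^\perp$ are linearly independent, that is, if their sum is direct.

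\begin{lem}\label{lemReg}
A configuration is regular if and only if the map
$$
  A_s\times W_s^{k-1}\longrightarrow A_s^k,\qquad (z,w_2,\dots,w_k)\longmapsto(z_1,\dots,z_k),
$$
is transverse to $\prod Z_{i,s}$ at this configuration. In that case
\begin{equation}\label{bound}
  \sum_{i=1}^k(c_i-n)_+\leq g-n,
\end{equation}
and the nearby configurations over $s$ form a manifold of dimension $g-n-\sum(c_i-n)$.
\end{lem}
\begin{proof}
The image of the differential is
\begin{equation}\label{Lambda}
  \Lambda=\{(v+t_1,\dots,v+t_k)\mid v\in V_s,\ t_i\in W_s\}.
\end{equation}
Its annihilator consists of the tuples $(\nu_i)$ with $\nu_i\in W_s^\perp$ and $\sum\nu_i=0$. Transversality means that no non-zero tuple of this kind lies in $\bigoplus N_i$, and this is regularity. The dimension formula follows. So does \eqref{bound}, since $\dim(N_i\cap W_s^\perp)\geq(c_i-n)_+$ and $\dim W_s^\perp=g-n$.
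\end{proof}

The proof shows that non-regularity is a rank condition. Hence the non-regular configurations, for varying $s$, form a locally closed analytic set. The next lemma reduces the study of such a set to that of its holomorphic sections.

\begin{lem}\label{lemSec}
Let $\mathcal B$ be a second countable analytic space over $S$. If $\mathcal B\to S$ has no holomorphic section over any ball, then its very general fiber is empty.
\end{lem}
\begin{proof}
Write $\mathcal B$ as a countable union of manifolds on each of which the map to $S$ has constant rank. A piece of rank $\dim S$ would have local sections. The image of any other piece is a countable union of submanifolds of positive codimension.
\end{proof}

Regularity will be deduced from the following piece of linear algebra.

\begin{lem}\label{lemEig}
Let $T$ be a vector space, and let $b:T\to V_s$ and $a=(a_1,\dots,a_r):T\to V_s^r$ be linear maps with $a(T)+W_s^r=V_s^r$. Let $m_1,\dots,m_k\in\Z^r$ be distinct, and suppose that the subspace $N_i\subset V_s^*$ annihilates the image of $b+\sum_jm_{ij}a_j$. Then the subspaces $N_i\cap W_s^\perp$ are linearly independent.
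\end{lem}
\begin{proof}
Choose $\xi\in\C^r$ such that the numbers $\mu_i=\sum_jm_{ij}\xi_j$ are distinct, and put $Q=V_s/W_s$. The map $T\to Q^r$ induced by $a$ is surjective. So there is a linear map $\sigma:Q\to T$ such that $a_j(\sigma v)\equiv\xi_jv$ modulo $W_s$, for all $j$ and $v$. Let $\Phi\in\End Q$ be induced by $b\circ\sigma$. For $\nu\in N_i\cap W_s^\perp\subset Q^*$ we get
$$
  \nu(\Phi v+\mu_iv)=0\qquad\text{for all }v\in Q.
$$
Thus $N_i\cap W_s^\perp\subset\ker(\Phi^*+\mu_i)$, and eigenspaces for distinct eigenvalues are independent.
\end{proof}

\section{The transversality theorem}

Our main tool is the following result.

\begin{thm}\label{thmTrans}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\A$ has big monodromy;
\item[(b)] $\A=A\times S$ with $\End A=\Z$, and $\bigcap_{s\in S}W_s=0$.
\end{enumerate}
Then, for very general $s$, every configuration over $s$ is regular. In particular, configurations over such an $s$ can exist only if \eqref{bound} holds.
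\end{thm}

We prepare the proof with a statement on Zariski closures. Let $\Delta\subset S$ be a ball, $z$ a holomorphic section of $\A$ over $\Delta$, and $u_1,\dots,u_r$ holomorphic sections of $W$ over $\Delta$. Let $Y$ be the Zariski closure, in the fiber power $\A^{r+1}$, of the image of
$$
  \gamma=(z,\exp u_1,\dots,\exp u_r).
$$
We denote the last $r$ coordinates on $Y$ by $a=(a_1,\dots,a_r)$. By the identity principle, $Y$ is irreducible and does not change when $\Delta$ is replaced by a smaller ball. So we may assume that $\gamma(\Delta)$ lies in any given dense Zariski open subset of $Y$, for instance its smooth locus. Since $\gamma$ is a section, $Y\to S$ is then a submersion at $\gamma(s)$. Let $T_s$ be the tangent space of the fiber $Y_s$ at this point. Tangent vectors which project to zero in $S$ will be called \emph{vertical}.

The next proposition is a form of the Ax--Schanuel theorem. Part (2) is essentially due to Ax \cite{Ax}. For part (1) we follow the method of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}; see also \cite{BT}, and \cite{And} for the monodromy computation. We give the proof because we need this precise infinitesimal version.

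\begin{prop}\label{propAS}
After shrinking $\Delta$, the following holds for all $s\in\Delta$.
\begin{enumerate}
\item If $\A$ has big monodromy and the sections $u_j$ are linearly independent over $\Z$, then $da(T_s)+W_s^r=V_s^r$.
\item If $\A=A\times S$, and $H\subset A^r$ is the smallest abelian subvariety having a translate which contains $a(Y)$, then $da(T_s)+W_s^r\supset\Lie H$.
\end{enumerate}
\end{prop}
\begin{proof}\
\par
\textsc{Step I:} After replacing $Y$ by a smooth dense open subset, we construct a smooth variety $P$ over $Y$, a lift $\tilde\gamma:\Delta\to P$ of $\gamma$, a connected algebraic group $G$ with Lie algebra $\fg$, an algebraic $\fg$-valued $1$-form $\Omega$ on $P$, and an algebraic map $v:P\to V^r$ over $S$, with these properties:
\begin{enumerate}
\item[(i)] locally $\Omega=\varphi^{-1}d\varphi$ for a holomorphic map $\varphi$ to $G$;
\item[(ii)] $\tilde\gamma^*\Omega=0$ and $v\circ\tilde\gamma=(u_1,\dots,u_r)$;
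\item[(iii)] for $x\in P$ over $s$ there is a surjective linear map $q_x:\fg\to V_s^r$ such that $dv-da=q_x\circ\Omega$ on the vertical vectors at $x$.
\end{enumerate}
In case (2) we take $G=V^r$ and $P=Y\times V^r$, with $v$ the second projection. We put $\Omega=dv-da$, $q_x=\mathrm{id}$ and $\tilde\gamma=(\gamma,u_1,\dots,u_r)$.

In case (1), observe first that the $a_j$, as sections of the pull-back of $\A$ to $Y$, are linearly independent over $\Z$. Indeed, if $\sum m_ja_j=0$, then $\sum m_ju_j$ is a period lying in $W$. It vanishes by Lemma \ref{lemMon}(1), so $m=0$. We may therefore assume that $\Sigma=\{0,a_1,\dots,a_r\}$ consists of $r+1$ distinct points everywhere on $Y$. The relative homology groups
$$
  0\longrightarrow H_1(A_s,\C)\longrightarrow H_1(A_s,\Sigma;\C)\longrightarrow\C^r\longrightarrow0
$$
form algebraic vector bundles on $Y$, dual to algebraic de Rham cohomology. They carry the algebraic Gauss--Manin connection $\nabla$. Integration of invariant $1$-forms is an algebraic bundle map $\pi:H_1(A_s,\Sigma;\C)\to V_s$, and it is already surjective on $H_1(A_s,\C)$.

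Let $P$ be the bundle of frames $(e,\varepsilon_1,\dots,\varepsilon_r)$, where $e$ is a symplectic basis of $H_1(A_s,\C)$ and $\varepsilon_j$ has boundary $[a_j]-[0]$. It is a principal bundle under
$$
  G=\Sp_{2g}(\C)\ltimes R,\qquad R=(\C^{2g})^r.
$$
Define $\Omega$ by $\nabla(e,\varepsilon)=(e,\varepsilon)\Omega$, and put $v_j=\pi(\varepsilon_j)$. Then (i) holds, with $\varphi$ the transition matrix from a flat frame. For $\tilde\gamma$ take a flat symplectic basis together with the classes of the paths $t\mapsto\exp(tu_j)$, $0\leq t\leq1$. This frame is flat, and (ii) follows.

To check (iii), fix $s$ and write locally $\varepsilon_j=\varepsilon_j^0+h_j$. Here $\varepsilon_j^0$ is the class of a continuously varying path from $0$ to $a_j$, and $h_j$ takes values in the fixed space $H_1(A_s,\C)$. Since $\pi(\varepsilon_j^0)$ is a logarithm of $a_j$, we have on vertical vectors
$$
  dv_j-da_j=\pi(dh_j)=\pi(\nabla\varepsilon_j)=\pi(e)\beta_j,
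$$
where $(\beta_1,\dots,\beta_r)$ is the $R$-component of $\Omega$. The map $\pi(e):\C^{2g}\to V_s$ is onto, which gives (iii).

\smallskip
\textsc{Step II:} Let $X\subset P$ be the Zariski closure of $\tilde\gamma(\Delta)$. It is irreducible, it dominates $Y$, and $v(X)\subset W^r$. Replace $X$ by a smooth dense open subset on which $\fh_x=\Omega(T_xX)$ has constant dimension, and shrink $\Delta$ accordingly.

We claim that $\fh_x$ does not depend on $x$. The local map $\varphi|_X$ has constant rank, so its image is locally a submanifold $M\subset G$, and $\fh_x=\varphi(x)^{-1}T_{\varphi(x)}M$. Since $\varphi$ is constant along $\tilde\gamma$, so is $\fh_x$. The map $x\mapsto\fh_x$ to a Grassmannian is algebraic, and $\tilde\gamma(\Delta)$ is Zariski dense. This proves the claim. Call the common value $\fh$. On $X$ both $\Omega$ and $d\Omega=-\frac12[\Omega,\Omega]$ take values in $\fh$, so $\fh$ is a Lie subalgebra.

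Let $x=\tilde\gamma(s)$. Every element of $\fh$ is $\Omega(\eta)$ for some $\eta\in T_xX$. Subtracting a vector tangent to $\tilde\gamma$, we may take $\eta$ vertical. Then $dv(\eta)\in W_s^r$, and (iii) yields
\begin{equation}\label{incl}
  da(T_s)+W_s^r\supset q_x(\fh).
\end{equation}

\smallskip
\textsc{Step III:} We prove (2). Let $\ell$ be a linear form on $V^r$ which vanishes on $\fh$. Then $\ell(da)=d(\ell\circ v)$ on $X$. On a smooth projective model of $X$, the left side is a holomorphic $1$-form and the right side is the differential of a rational function. This function can have no poles, so both sides vanish. The tangent spaces of $a(X)$ at general points span $\Lie H$, so $\ell$ vanishes on $\Lie H$. Thus $\fh\supset\Lie H$, and (2) follows from \eqref{incl}.

\smallskip
\textsc{Step IV:} In case (1), we show that the monodromy of $H_1(A_s,\Sigma;\Q)$ over $Y$ is Zariski dense in $G$. Its Zariski closure $G'$ is defined over $\Q$ and projects onto $\Sp_{2g}$. Therefore $G'\cap R$ is an $\Sp_{2g}$-submodule of $R=\C^{2g}\otimes\C^r$, equal to $\C^{2g}\otimes E$ for a rational subspace $E\subset\C^r$.

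Suppose that $E\neq\C^r$, and choose a non-zero $m\in\Z^r$ annihilating $E$. Consider the affine space of classes with boundary $\sum m_j([a_j]-[0])$. The group $G'\cap R$ acts trivially on it, so $G'$ acts through $\Sp_{2g}$. The central element $-1$ has a unique fixed point, which is then the unique fixed point of the monodromy. In particular this point is rational. Multiply it by an integer $d>0$ which makes it integral, and apply $\pi$. We obtain a single-valued holomorphic section $f$ of $V$ over $Y$ with
$$
  \exp f=d\sum m_ja_j .
$$
For each $l\geq1$, the map $\exp(f/l)$ is a holomorphic section of a finite \'etale cover of $Y$, so it is algebraic. Hence $d\sum m_ja_j$ is divisible by every $l$ in the group of rational sections of $\A$ over $Y$. The family has no constant part, as its monodromy has no invariants. By the Lang--N\'eron theorem \cite{LN} this group is finitely generated, so $d\sum m_ja_j=0$. This contradicts Step I. Thus $G'=G$.

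\smallskip
\textsc{Step V:} We prove (1). Let $K\subset G$ be the connected, possibly non-closed, Lie subgroup with Lie algebra $\fh$. On the universal cover of $X$, write $\Omega=\varphi^{-1}d\varphi$ with $\varphi=1$ at the base point. Then $\varphi$ takes values in $K$, so $K$ contains the monodromy over $X$. This monodromy has finite index in that over $Y$. By Step IV, $K$ is Zariski dense in $G$.

Since $K$ preserves $\fh$, so does $G$, and $\fh$ is an ideal. Then $K$ acts trivially on $\fg/\fh$, and hence so does $G$. This gives $\fh\supset[\fg,\fg]=\fg$, and (1) follows from \eqref{incl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTrans}]
There is nothing to prove for $k=1$. By Lemma \ref{lemSec}, it suffices to exclude a holomorphic family $(z,w_1,\dots,w_k)$ of non-regular configurations over a ball $\Delta$. The sections $w_i$ generate a free abelian group. Choose a basis $u_1,\dots,u_r$ of it and write $w_i=\sum_jm_{ij}u_j$. The vectors $m_i\in\Z^r$ are distinct. Define $Y$ as above.

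We claim that $da(T_s)+W_s^r=V_s^r$. In case (a) this is Proposition \ref{propAS}(1). In case (b) it suffices to show that $H=A^r$. Otherwise, since $\End A=\Z$, some combination $\sum l_ja_j$ with $0\neq l\in\Z^r$ is constant on $Y$. Then $\sum l_ju_j$ is a constant vector. It lies in $W_s$ for all $s\in\Delta$, hence for all $s\in S$, so it is zero. This contradicts the choice of the $u_j$.

Let $b$ be the first coordinate on $Y$. The morphism $b+\sum_jm_{ij}a_j$ sends $\gamma(\Delta)$ into $Z_i$. It therefore sends $Y$ into the closure of $Z_i$, and a neighborhood of $\gamma(s)$ into $Z_i$ itself. So $N_i$ annihilates the image of $T_s$ under $db+\sum_jm_{ij}da_j$. By Lemma \ref{lemEig} the configuration over $s$ is regular, a contradiction.
\end{proof}

We now show that \eqref{bound} is the only obstruction. The density argument is of the kind used by Gallinaro \cite{Gal} to intersect subvarieties with exponentials of linear spaces.

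\begin{prop}\label{propEx}
Suppose that $\A$ has big monodromy. For almost every $s$ the following holds. If $Z_1,\dots,Z_k\subset A_s$ are smooth irreducible locally closed subvarieties, of codimensions $c_i\geq n$ satisfying \eqref{bound}, then they admit a configuration.
\end{prop}
\begin{proof}
Choose $s$ as in Lemma \ref{lemMon}(2),(3). Let $F\subset V_s^*$ have dimension $g-c_i$, and let $\omega$ be the wedge product of a basis of $F$. The class of the closure of $Z_i$ is a positive multiple of a power of the polarization, so $\int_{Z_i}\omega\wedge\bar\omega\neq0$. Hence $N_i\cap F=0$ at a general point of $Z_i$.

We choose points $y_i\in Z_i$ one after the other. Taking $F\subset W_s^\perp$ shows that $\dim(N_i\cap W_s^\perp)=c_i-n$ at a general point. The sum of the spaces $N_j\cap W_s^\perp$, $j<i$, has dimension at most $g-c_i$, by \eqref{bound}. Taking $F$ to contain this sum shows that, at a general point, $N_i$ meets it trivially. We thus obtain $y\in\prod Z_i$ at which the $N_i\cap W_s^\perp$ are independent.

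As in Lemma \ref{lemReg}, the map $\prod Z_i\times\Lambda\to A_s^k$, $(y',t)\mapsto y'-\exp t$, is then a submersion at $(y,0)$. So there is a neighborhood $O$ of $y$ in $A_s^k$ all of whose points have the form $y'-\exp t$ with $\|t\|<1$.

The group $\exp W_s$ is dense, while the image of a bounded subset of $W_s$ is nowhere dense. Hence we can find $w^0\in W_s^k$, with components arbitrarily far apart, such that $\exp w^0\in O$. Then $\exp(w^0+t)\in\prod Z_i$ for some $t\in\Lambda$ with $\|t\|<1$. The components of $w^0+t$ are distinct, and by \eqref{Lambda} their differences lie in $W_s$. This is a configuration.
\end{proof}

\section{Arbitrary abelian varieties}

When $A$ has more endomorphisms, $H$ may be smaller than $A^r$ and Lemma \ref{lemEig} no longer applies. For lines we can still prove a uniform bound.

\begin{thm}\label{thmArb}
Let $A$ be an abelian variety of dimension $g\geq2$, and let $Z\subset A$ be Zariski closed of codimension at least two. Let $(W_s)_{s\in S}$ be an algebraic family of lines through the origin which together span $V$. There is an integer $N$ such that, for very general $s$ and every $z\in A$,
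$$
  \#\{w\in W_s\mid z+\exp w\in Z\}\leq N.
$$
\end{thm}

We need two known results. A \emph{coset} is a translate of an abelian subvariety. By Kawamata \cite{Kaw}, the union $Z'$ of the positive-dimensional cosets contained in $Z$ is closed, and each of its components is invariant under a non-zero abelian subvariety. By the uniform Mordell--Lang theorem of Gao, Ge and K\"uhne \cite{GGK}, for each $\varrho$ there is a constant $c(A,Z,\varrho)$ with the following property: the intersection of $Z$ with any subgroup of $A$ of rank at most $\varrho$ is covered by at most $c(A,Z,\varrho)$ cosets contained in $Z$. In particular, such a subgroup has at most $c(A,Z,\varrho)$ points in $Z\setminus Z'$.

\begin{proof}[Proof of Theorem \ref{thmArb}]
We use induction on $g$. Each component of $Z'$ is the preimage of a subvariety of codimension at least two in a quotient $A/B$, with $B\neq0$. For general $s$ the line $W_s$ injects into $\Lie(A/B)$, and these images span. So the induction hypothesis bounds the number of $w$ with $z+\exp w\in Z'$.

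For the remaining points we use Lemma \ref{lemSec}. It suffices to bound $k$ whenever there are, over a ball, a holomorphic map $z$ to $A$ and pointwise distinct sections $0=u_0,u_1,\dots,u_k$ of $W$ with $z_j=z+\exp u_j\in Z\setminus Z'$.

Let $Y_j$ and $H_j\subset A^j$ be defined as in Proposition \ref{propAS}, for $z,u_1,\dots,u_j$. The projection $H_j\to H_{j-1}$ is onto. Let $B_j\subset A$ be the identity component of its kernel. Let $\alpha$ be the number of $j$ with $B_j=A$, and $\beta$ the number with $0\neq B_j\neq A$.

The projection $Y_j\to Y_{j-1}$ is dominant. The coordinate $z_j$ embeds each of its fibers into the intersection of $Z$ with finitely many translates of $B_j$. So the general fiber has dimension $e_j\leq\dim B_j$, and $e_j\leq\dim B_j-2$ if $B_j=A$. If $e_j=\dim B_j$, then $z_j+B_j\subset Z$ at a general point of $Y_j$, and hence at every point. Since $z_j\notin Z'$ along our section, this forces $B_j=0$. Adding up, and using $\dim Y_0-\dim S\leq g-2$, we find
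$$
  \dim Y_k-\dim S\leq(g-2)+\dim H_k-2\alpha-\beta .
$$

For general $s$ we have $W_s\cap\Lie B_j=0$ whenever $B_j\neq A$. Using the successive projections, we get $\dim(W_s^k\cap\Lie H_k)\leq\alpha$. Since $da(T_s)\subset\Lie H_k$, Proposition \ref{propAS}(2) gives
$$
  \dim Y_k-\dim S=\dim T_s\geq\dim H_k-\alpha .
$$
Hence $\alpha+\beta\leq g-2$, and so $\dim H_k\leq g^2$.

No non-zero vector lies in all the lines $W_s$. If $m\in\Z^k$ induces the zero homomorphism $H_k\to A$, then $\sum m_ju_j$ is constant, hence zero. So the $u_j$ generate a group of rank at most $\operatorname{rk}\Hom(H_k,A)\leq4g^3$. For the same reason, no difference $u_i-u_j$ with $i\neq j$ is a constant period. Thus, for suitable $s$, the points $z_0(s),\dots,z_k(s)$ are distinct. They lie in $Z\setminus Z'$ and in a subgroup of rank at most $4g^3+1$. It follows that $k+1\leq c(A,Z,4g^3+1)$.
\end{proof}

\begin{rem}
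Take $S=\mathbb P(V)$, and let $Z$ be the intersection of two divisors without a common component. We obtain the abelian analogue of Shapiro's conjecture for very general directions: the two corresponding theta functions have a bounded number of common zeros on every line with such a direction. If $\End A=\Z$, Theorem \ref{thmTrans} applied to a smooth stratification of $Z$ gives the bound $g-1$, whatever the degrees of the divisors.
\end{rem}

\section{Bounds for the order of vanishing}

We can now prove the results announced in the introduction. Inequality \eqref{main} is the case $n=1$ of the first one.

\begin{thm}\label{thmKP}
Let $1\leq n<g$.
\begin{enumerate}
\item For a very general pointed curve $(C,p)$ of genus $g$ and every $\L\in\Pic^{g-1}(C)$,
$$
  \sum_{w\in X_p^n}\bigl(\ord_{\L_w}(\vartheta,X_p)-n\bigr)_+\leq g-n .
$$
\item Let $\lambda_1,\dots,\lambda_k$ be partitions with $|\lambda_i|\geq n$, and put
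$$
  \rho=g-n-\sum_{i=1}^k(|\lambda_i|-n).
$$
Consider the tuples $(\L,w_1,\dots,w_k)$, with $0=w_1,\dots,w_k$ distinct in $X_p^n$, such that $\lambda(\L_{w_i})=\lambda_i$ for all $i$. For almost every $(C,p)$, such tuples exist if and only if $\rho\geq0$, and they then form an analytic space of pure dimension $\rho$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $S$ be an irreducible fine moduli space of pointed curves with level structure, and let $\A$ be the relative Jacobian. Its monodromy has finite index in $\Sp_{2g}(\Z)$, so it is big. Shrink $S$ so that $p$ is never a Weierstrass point and the pointed Brill--Noether theorem holds in every fiber. Put $W_s=X_p^n$. After shrinking again, each relative stratum $\Theta_\lambda$ is a finite disjoint union of irreducible pieces which are smooth over $S$, each of codimension at least $|\lambda|$. There are countably many finite sequences of pieces. So, for very general $s$, Theorem \ref{thmTrans} holds for all of them at once.

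(1) Let $w_1,\dots,w_k\in X_p^n$ be distinct. Replacing $\L$ by $\L_{w_1}$, we may assume that $w_1=0$. We then have a configuration for the pieces which contain the points $\L_{w_i}$. By \eqref{SWformula} and \eqref{bound},
$$
  \sum_i\bigl(\ord_{\L_{w_i}}(\vartheta,X_p)-n\bigr)_+\leq\sum_i(c_i-n)_+\leq g-n.
$$
This holds for every finite subset of $X_p^n$, which proves (1).

(2) By (1) there are no tuples if $\rho<0$. If $\rho\geq0$, then $|\lambda_i|\leq g$, so $\Theta_{\lambda_i}$ has a smooth piece of codimension $|\lambda_i|$. Proposition \ref{propEx} then gives a tuple. Lemma \ref{lemReg}, applied to all choices of pieces, shows that the space of tuples has dimension at most $\rho$. On the other hand, this space is the preimage of $\prod\Theta_{\lambda_i}$, which has pure codimension $\sum|\lambda_i|$ in $J(C)^k$, under a holomorphic map from a manifold of dimension $g+(k-1)n$. So it has dimension at least $\rho$ at every point.
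\end{proof}

For the KdV hierarchy, $C$ is the hyperelliptic curve $y^2=\prod_{j=0}^{2g}(E-E_j)$ and $p$ is its point at infinity. Let $U$ be the vector of the first flow, which spans $X_p$. The finite-gap potentials with band edges $E_0,\dots,E_{2g}$ are
$$
  u(x)=-2\,\partial_x^2\log\vartheta(\L_{xU})+\mathrm{const},\qquad \L\in\Pic^{g-1}(C);
$$
see \cite{Mum}. Each pole $x_i$ of $u$ has principal part $m_i(m_i+1)/(x-x_i)^2$ for an integer $m_i\geq1$, as the proof below recalls.

\begin{thm}\label{thmKdV}
For very general complex band edges, and for almost all real ones, every finite-gap potential with these band edges satisfies
$$
  \sum_i(m_i-1)\leq g-1,
$$
the sum being taken over all its poles in $\C$. Conversely, for almost all complex band edges, any positive integers $m_1,\dots,m_k$ satisfying this inequality occur at distinct poles of such a potential.
\end{thm}
\begin{proof}
We use the stratification of a hyperelliptic Jacobian described in \cite{Mum,Van}. Each $\L$ can be written uniquely as $\mathcal O_C(D+(m-1)p)$ with $0\leq m\leq g$, where $D$ is effective of degree $g-m$ and contains neither $p$ nor a divisor of the hyperelliptic pencil. For fixed $m$ these bundles form an irreducible locally closed subset of codimension $m$.

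We have $h^0(D+jp)=0$ for $j<0$ and $h^0(D+jp)=\lfloor j/2\rfloor+1$ for $0\leq j\leq2m$. For $j\geq 2m$ the divisor $D+jp$ is non-special. Hence $\lambda(\L)=(m,m-1,\dots,1)$. By \eqref{SWformula} the order of vanishing is $m(m+1)/2$, which gives the stated principal part.

The family of Jacobians over the space $S\subset\C^{2g+1}$ of distinct band edges has big monodromy, since its monodromy group is the congruence subgroup of level two \cite{AC}. Put $W_s=X_p$. As in the preceding proof, Theorem \ref{thmTrans} gives the inequality and Proposition \ref{propEx} gives the converse. Finally, a complex submanifold of positive codimension in $\C^{2g+1}$ meets $\mathbb R^{2g+1}$ in a set of measure zero. This gives the assertion on real band edges.
\end{proof}

The last result requires no genericity of the curve.

\begin{thm}\label{thmAll}
For every curve $C$ of genus $g\geq2$ there is an integer $N(C)$ with the following property. For all but countably many $p\in C$ and for every $\L$, the function $w\mapsto\vartheta(\L_w)$ has at most $N(C)$ multiple zeros on $X_p$. If $\End J(C)=\Z$, one can take $N(C)=g-1$.
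\end{thm}
\begin{proof}
A partition of size at least two contains $(2)$ or $(1,1)$. By \eqref{SWformula} and Riemann--Roch, the order of vanishing at $\L$ is therefore at least two if and only if
$$
  h^0(\L(-p))>0\qquad\text{or}\qquad h^0(\oc\otimes\L^{-1}(-p))>0 .
$$
These conditions define a translate of $\Xi$ and a translate of $-\Xi$, where $\Xi$ is the locus of effective classes of degree $g-2$. This locus has codimension two.

Take $S=C$ and $W_p=X_p$. These lines span $H^0(\oc)^*$. Since $S$ is a curve, ``very general'' means ``all but countably many''. The first assertion follows from Theorem \ref{thmArb}, applied to $\Xi$ and to $-\Xi$. For the second, divide the union of the two translates into pieces which are smooth over an open subset of $C$. All pieces have codimension at least two, so Theorem \ref{thmTrans}(b) allows at most $g-1$ multiple zeros.
\end{proof}

\end{document}
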